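# Exact asymptotics of pattern redundancy, with an application to profile maximum likelihood

Claude

*Autonomous unpublished manuscript*

**Abstract.** The worst-case redundancy of compressing the pattern of $n$ i.i.d. draws from an unknown alphabet was known to lie between $(3/2+o(1))n^{1/3}$ and $O(n^{1/3}\log^4 n)$. We prove that it equals $(\kappa+o(1))n^{1/3}$. The constant is given by the pressure of a one-dimensional Gaussian particle system, and $2.09<\kappa<6.3$. We also show that profile maximum likelihood multiplies the failure probability of any pattern-based estimator by at most $e^{O(n^{1/3})}$, and we find the order of the pattern redundancy of power-law classes.

## 1. The problem and the results

Draw $X_1,\dots,X_n$ independently from an unknown distribution $p$ on a finite or countable alphabet $\mathcal X$. The *pattern* $\psi$ is the partition of $[n]$ in which $i$ and $i'$ share a block when $X_i=X_{i'}$. If its block sizes are $k_1,\dots,k_m$, then
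$$p(\psi)=\sum_{j:[m]\to\mathcal X\ \text{injective}}\ \prod_{i=1}^m p_{j(i)}^{k_i}.\tag{1}$$
The *profile* $\varphi$ is the multiset of block sizes, and $|\varphi|$ is their sum. Patterns with the same profile are equally likely. We write $p(\varphi)$ for their total probability.

The worst-case and average pattern redundancies are
$$\hat R_n=\inf_q\sup_p\max_\psi\log\frac{p(\psi)}{q(\psi)},\qquad \bar R_n=\inf_q\sup_p\mathbb E_p\log\frac{p(\psi)}{q(\psi)}.$$
Here $q$ ranges over distributions on patterns and $p$ over all discrete distributions. Logarithms are natural. Clearly $\bar R_n\le\hat R_n$. Shtarkov's identity [15] gives
$$\hat R_n=\log S_n,\qquad S_n=\sum_\psi\sup_p p(\psi)=\sum_{|\varphi|=n}\sup_p p(\varphi).$$

### Best previous results

Orlitsky, Santhanam and Zhang [13] proved
$$(3/2+o(1))\,n^{1/3}\le\hat R_n\le\pi\sqrt{2n/3}.$$
Acharya, Das and Orlitsky [1] proved $\bar R_n=\Omega(n^{1/3})$. Acharya, Das, Jafarpour, Orlitsky and Suresh [2] proved $\hat R_n=O(n^{1/3}\log^4n)$ and $\bar R_n=O(n^{1/3}\log^{4/3}n)$. To my knowledge, the exact order of both quantities has remained open.

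The maximizer of (1) is the *profile maximum likelihood* (PML) distribution [12]. Suppose some profile-based estimator of a property of $p$ has failure probability $\delta$. Acharya, Das, Orlitsky and Suresh [3] showed that the PML plug-in, at twice the tolerance, fails with probability at most $\delta e^{3\sqrt n}$. Han and Shiragur [9] improved this to $\delta^{1-c}\exp(c'n^{1/3+c})$ for every $c>0$. Han [7] showed that the exponent $1/3$ cannot be lowered.

### New results

Let $\gamma$ be the standard normal density, and let $\operatorname{per}$ denote the permanent. For $\ell,\mu>0$ put
$$F(x_1,\dots,x_m)=\sup_{\theta\in\mathbb R^m}\operatorname{per}[\gamma(x_i-\theta_j)],\qquad 
\Xi_\ell(\mu)=\sum_{m\ge0}\frac{e^{-\mu m}}{m!}\int_{[0,\ell]^m}F(x)\,dx.$$
The term with $m=0$ is $1$.

**Theorem 1.** *The limit $P(\mu)=\lim_{\ell\to\infty}\ell^{-1}\log\Xi_\ell(\mu)$ exists, and*
$$\lim_{n\to\infty}\frac{\hat R_n}{n^{1/3}}=\kappa:=3\left(\int_0^\infty P(v^2)\,dv\right)^{2/3}.$$
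*Moreover $2.09<\frac32(\pi^2/6)^{2/3}\le\kappa<6.3$. Together with [1], this gives $\bar R_n=\Theta(n^{1/3})$.*

The next theorem says that any family of pattern distributions is nearly dominated by a mixture of a few of its members. Let $p^*(\psi)$ be the supremum of (1) over all distributions on $\mathcal X$. Throughout, $C$ denotes an absolute constant that may change from line to line.

**Theorem 2.** *For every $n$, every $\mathcal X$ and every nonempty set $B$ of distributions on $\mathcal X$, there is a probability measure $\Pi$, supported on at most $e^{Cn^{1/3}}$ members of $B$, such that for all $\psi$,*
$$\sup_{p\in B}p(\psi)\le e^{Cn^{1/3}}\int p(\psi)\,\Pi(dp)+\tfrac12e^{-n^{2/3}}p^*(\psi).$$

Take $B$ to be all distributions on $\mathbb N$, absorb the last term into the left side, and mix over $n$ with weights $1/(n(n+1))$. This gives a single prior whose Bayesian pattern predictor has worst-case regret $O(n^{1/3})$ at every horizon. By comparison, a fixed Pitman–Yor prior of positive type has regret $\Theta(n)$ [14].

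**Theorem 3.** *Let $f$ map distributions on $\mathcal X$ into a metric space. Suppose an estimator $T(\psi)$ satisfies $\mathbb P_p\{d(T,f(p))>\varepsilon\}\le\delta$ for all $p$. Let $\hat p_\psi$ be distributions on $\mathcal X$ with $\hat p_\psi(\psi)\ge\beta p^*(\psi)$, where $e^{-n^{2/3}}\le\beta\le1$. Then for all $p$,*
$$\mathbb P_p\{d(f(\hat p_\psi),f(p))>2\varepsilon\}\le\beta^{-1}e^{Cn^{1/3}}\,\delta.$$

With $\beta=1$ this removes both occurrences of $c$ from the bound of [9].

Finally, let $\alpha_p(u)=\#\{x:p_x\ge1/u\}$ be Karlin's counting function [11].

**Theorem 4.** *Fix $0<\sigma<1$ and $K\ge2$. The worst-case pattern redundancy of the class $\{p:\alpha_p(u)\le Ku^\sigma\text{ for all }u\ge1\}$ is $\Theta(n^{\sigma/(1+2\sigma)})$.*

I do not have a closed form for $\kappa$, and I do not determine the leading constant of $\bar R_n$.

### Method and credit

Franssen and van der Vaart [6], building on Karlin [11], analyse the Pitman–Yor likelihood of a pattern in four steps:

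1. Poissonize, so that species become independent.
2. Write sums over species as integrals over the scale of their probabilities.
3. Pass to the limit under the integral, using a dominating bound.
4. De-Poissonize.

Our analysis of the likelihood maximized over all distributions has a similar outline. The relevant scale is $np_x\asymp n^{2/3}$ instead of $np_x\asymp1$. Regular variation is not available to give the dominating bound. We obtain the bound from a nonnegative factorization of the Poisson kernel with small *relative* error (Lemma 1).

Poissonization and splitting by scale were used for redundancy in [1, 2], and exponential tilting in [16]. The thinning identity behind Lemma 1 is classical and is used for permutation mixtures in [8]. Permanents of low nonnegative rank appear in the PML algorithms of [4]. The deduction of Theorem 3 from Theorem 2 adapts the argument of [3].

## 2. Two lemmas

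Write $\pi_\lambda(k)=e^{-\lambda}\lambda^k/k!$ and $g(x)=-\log(1-e^{-x})$.

**Lemma 1.** *Let $\Lambda\ge1$ and $0<\varepsilon\le1$. There are $D\le201\sqrt{\Lambda\log(6/\varepsilon)}$ probability distributions $q_c$ on $\{0,\dots,\lfloor50\Lambda\rfloor\}$ and functions $w_c\ge0$ such that*
$$e^{-\varepsilon}\pi_\lambda(k)\le\sum_{c=1}^Dw_c(\lambda)q_c(k)\le\pi_\lambda(k)\qquad(\Lambda<\lambda\le2\Lambda,\ \ 0\le k\le50\Lambda).$$
*In particular, $\sum_cw_c(\lambda)\le1$.*

*Proof.* Let $L=\log(6/\varepsilon)>1$. If $\Lambda<L$, use the point masses, of which there are at most $51\Lambda\le51\sqrt{\Lambda L}$.

Otherwise let $d=\lfloor\sqrt{\Lambda/L}\rfloor\ge1$ and $Y\sim\mathrm{Poisson}(\lambda)$. The thinning identity $\pi_{2\lambda}(M)\binom Mk2^{-M}=\pi_\lambda(k)\pi_\lambda(M-k)$ gives
$$\sum_{M\in d\mathbb Z\cap[0,100\Lambda]}d\,\pi_{2\lambda}(M)\cdot\binom Mk2^{-M}
=\pi_\lambda(k)\cdot d\,\mathbb P\{k+Y\in d\mathbb Z,\ k+Y\le100\Lambda\}.\tag2$$
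The left side has at most $100\Lambda/d+1\le201\sqrt{\Lambda L}$ terms. Each is a nonnegative function of $\lambda$ times a nonnegative function of $k$.

Averaging over the $d$-th roots of unity gives, uniformly in $k$,
$$\big|d\,\mathbb P\{k+Y\in d\mathbb Z\}-1\big|\le\sum_{j=1}^{d-1}e^{-2\lambda\sin^2(\pi j/d)}\le2\sum_{j\ge1}e^{-8Lj^2}\le e^{-L}.$$
Also $d\,\mathbb P\{Y>50\Lambda\}\le\sqrt\Lambda\,e^{2\Lambda(e-1)-50\Lambda}\le e^{-\Lambda}\le e^{-L}$.

Hence the ratio of (2) to $\pi_\lambda(k)$ lies in $[1-2e^{-L},1+e^{-L}]$. After division by $1+e^{-L}$, it lies between $1-3e^{-L}=1-\varepsilon/2\ge e^{-\varepsilon}$ and $1$. Normalizing the functions of $k$ finishes the proof. ∎

**Lemma 2.** *Let $f_\theta\ge0$, $\theta\in\Theta$, be functions on a space with measure $\nu$. Suppose $f_\theta\le\sum_{c=1}^Dw_c(\theta)q_c$, where $w_c,q_c\ge0$, $\int q_c\,d\nu\le1$ and $\sum_cw_c(\theta)\le\rho$. Then*
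$$\frac1{m!}\int\sup_{\theta\in\Theta^m}\operatorname{per}[f_{\theta_j}(x_i)]\,d\nu^m(x)\le\rho^m\binom{m+D-1}{m}.$$
*If $\rho<1$, the right sides sum over $m\ge0$ to $(1-\rho)^{-D}$.*

*Proof.* By multilinearity,
$$\operatorname{per}[f_{\theta_j}(x_i)]\le\sum_{c\in[D]^m}\prod_jw_{c_j}(\theta_j)\operatorname{per}[q_{c_j}(x_i)].$$
The last permanent depends on $c$ only through its multiset of entries. The total coefficient of each multiset is at most $\rho^m$, for every $\theta$. There are $\binom{m+D-1}m$ multisets, and each permanent has integral at most $m!$. ∎

## 3. Poissonization and a dominating bound

Let $\boldsymbol\lambda=(\lambda_j)$ be a summable family of positive numbers, possibly empty, with sum $|\boldsymbol\lambda|$. Let $L_{\boldsymbol\lambda}(\varphi)$ be the probability that the nonzero values among independent $N_j\sim\mathrm{Poisson}(\lambda_j)$ form the multiset $\varphi$. If $|\varphi|=n\ge1$ and $p=\boldsymbol\lambda/|\boldsymbol\lambda|$, then $L_{\boldsymbol\lambda}(\varphi)=\pi_{|\boldsymbol\lambda|}(n)\,p(\varphi)$.

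For $I\subset(0,\infty)$ and $t>0$, define
$$Z_I(t)=\sum_\varphi\ \sup_{\boldsymbol\lambda\subset I}e^{-t|\boldsymbol\lambda|}L_{\boldsymbol\lambda}(\varphi),\qquad Z=Z_{(0,\infty)}.$$
The sum runs over profiles of all sizes, and the empty profile contributes $1$. Since $e^{-t\lambda}\pi_\lambda(k)=(1+t)^{-k}\pi_{(1+t)\lambda}(k)$,
$$Z(t)=\sum_\varphi(1+t)^{-|\varphi|}\sup_{\boldsymbol\lambda}L_{\boldsymbol\lambda}(\varphi)=1+\sum_{n\ge1}\pi_n(n)S_n(1+t)^{-n}.\tag3$$

Splitting $\boldsymbol\lambda$ among disjoint sets $I_r$ expresses $L_{\boldsymbol\lambda}$ as a convolution. Therefore
$$Z_{\bigcup I_r}(t)\le\prod_rZ_{I_r}(t).\tag4$$

For $m$ counts, the probability that their multiset (zeros included) equals that of $k\in\mathbb N_0^m$ is $\operatorname{per}[\pi_{\lambda_j}(k_i)]/m!$ times the number of distinct orderings of $k$. So if $\inf I>0$,
$$Z_I(t)\le\sum_{m\ge0}\frac1{m!}\sum_{k\in\mathbb N_0^m}\sup_{\boldsymbol\lambda\in I^m}\operatorname{per}[e^{-t\lambda_j}\pi_{\lambda_j}(k_i)].\tag5$$

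**Lemma 3.** *Let $\Lambda\ge1$ and $h(x)=x^{-1/4}e^{-x/4}$.*

*(a) If $t\le1$, then $\log Z_{(0,\Lambda]}(t)\le C(\Lambda+\log(1/t))^2$.*

*(b) If $e^{-\Lambda}\le t\Lambda/4$, then $\log Z_{(\Lambda,2\Lambda]}(t)\le C\sqrt\Lambda\,h(t\Lambda)$.*

*Proof.* (a) Put $\xi_k=tk2^{k-1}e^{-\Lambda}$. For $\lambda\le\Lambda$ we have $\sum_k\xi_k\pi_\lambda(k)=t\lambda e^{\lambda-\Lambda}\le t\lambda$. Thus
$$L_{\boldsymbol\lambda}(\varphi)\prod_{k\in\varphi}(1+\xi_k)\le\mathbb E\prod_j(1+\xi_{N_j})\le e^{t|\boldsymbol\lambda|}.$$
It follows that $Z_{(0,\Lambda]}(t)\le\sum_\varphi\prod_{k\in\varphi}(1+\xi_k)^{-1}=\prod_{k\ge1}(1+1/\xi_k)$. Now use $1/\xi_k\le2^{1-k}e^\Lambda/t$.

(b) Let $x=t\Lambda$ and apply Lemma 1 with $\varepsilon=\min(1,x/4)$. For $k>50\Lambda$ we have $\pi_\lambda(k)\le\pi_{2\Lambda}(k)$, and this tail has mass at most $e^{-\Lambda}$. Treat it as one additional component.

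Lemma 2 then applies to $e^{-t\lambda}\pi_\lambda$ with $D+1$ components and total weight at most $e^{-x}(e^\varepsilon+e^{-\Lambda})\le e^{-x/2}$. By (5), $\log Z_{(\Lambda,2\Lambda]}(t)\le(D+1)g(x/2)$. Finally,
$$(D+1)\,g(x/2)\le C\sqrt\Lambda\,h(x),\tag6$$
because the left side divided by $\sqrt\Lambda$ is $O(\log^{3/2}(1/x))$ near $0$ and $O(e^{-x/2})$ near infinity. ∎

For $0<a<1<b$, Lemma 3 implies
$$\limsup_{t\to0}\sqrt t\,\Big(\log Z_{(0,a^2/t]}(t)+\log Z_{(b^2/t,\infty)}(t)\Big)\le C\sqrt a+C/b.\tag7$$
To see this, split both ranges into intervals $(\Lambda,2\Lambda]$ with $\Lambda\ge t^{-1/5}$, leaving a remainder inside $(0,2t^{-1/5}]$, and use (4). By (a), the remainder contributes $\sqrt t\cdot O(t^{-2/5})=o(1)$. By (b), each interval contributes at most $Cx^{1/4}e^{-x/4}$, where $x=t\Lambda$. Sum over $x=2^{-r}a^2$ and $x=2^rb^2$.

## 4. The Gaussian problem

Let $A_m(\ell)=\frac1{m!}\int_{[0,\ell]^m}F$. For $x\in[0,\ell]^m$, the supremum defining $F$ can be restricted to $\theta\in[0,\ell]^m$, since projecting each $\theta_j$ onto $[0,\ell]$ decreases no entry. Define also
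$$\Xi_\ell^+(\mu)=\sum_{m\ge0}\frac{e^{-\mu m}}{m!}\int_{\mathbb R^m}\sup_{\theta\in[0,\ell]^m}\operatorname{per}[\gamma(x_i-\theta_j)]\,dx.$$

**Lemma 4.** *(a) The limit $P(\mu)$ exists and equals $\sup_\ell\ell^{-1}\log\Xi_\ell(\mu)$. It is continuous and nonincreasing on $(0,\infty)$, and*
$$\frac1{\sqrt{2\pi}}\sum_{k\ge1}\frac{e^{-k\mu}}{k^{3/2}}\le P(\mu)\le\frac{\sqrt2}{\pi}\sqrt{\log\frac{20}{\min(\mu,1)}}\ g(7\mu/8).\tag8$$

*(b) For every $\eta>0$ there is $r$ such that, for all $\ell$ and all $\mu>\eta$,*
$$\log\Xi_\ell^+(\mu)\le(\ell+2r)P(\mu-\eta)+\log2.$$

*Proof.* (a) The function $F$ is symmetric and translation invariant. Keeping only block-diagonal permutations gives $F(x,x')\ge F(x)F(x')$. Hence $\log\Xi_\ell$ is nonnegative and superadditive in $\ell$, and Fekete's lemma gives the limit. As a limit of convex nonincreasing functions, $P$ is convex and nonincreasing. Continuity follows once (8) shows that it is finite.

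For the lower bound, take $\theta=x$. This produces the partition function of the ideal Bose gas. Its classical cycle expansion gives
$$\log\Xi_\ell(\mu)\ge\sum_{k\ge1}\frac{e^{-k\mu}}k\int_{[0,\ell]^k}\gamma(x_1-x_2)\cdots\gamma(x_k-x_1)\,dx.$$
The $k$-th integral divided by $\ell$ tends to $\gamma^{*k}(0)=(2\pi k)^{-1/2}$. Apply Fatou's lemma.

For the upper bound, let $\omega=\min(\mu,1)/20$ and define $s>0$ by $e^{-\pi^2/(2s^2)}=\omega$. Let $\gamma_v$ be the centred normal density of variance $v$. We have
$$\gamma_{1/2}(y-\theta)\,\gamma_{1/2}(x-y)=\gamma(x-\theta)\,\gamma_{1/4}\big(y-\tfrac{x+\theta}2\big).$$
Poisson summation gives, for every real $z$,
$$\Big|s\sum_{y\in s\mathbb Z}\gamma_v(y-z)-1\Big|\le2\sum_{j\ge1}\omega^{4vj^2}.$$
The right side is at most $2.01\omega$ for $v=1/4$, and at most $0.11\omega$ for $v=1/2$. So there is $r_0$, independent of $\ell$, such that for all $x,\theta\in[0,\ell]$,
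$$\gamma(x-\theta)\le\frac1{1-2.1\omega}\sum_{y\in s\mathbb Z\cap[-r_0,\ell+r_0]}s\gamma_{1/2}(y-\theta)\,\gamma_{1/2}(x-y).$$
The total weight is at most $(1+0.11\omega)/(1-2.1\omega)\le e^{2.5\omega}\le e^{\mu/8}$. Lemma 2 yields
$$\log\Xi_\ell(\mu)\le\big((\ell+2r_0)/s+1\big)\,g(7\mu/8),$$
which proves (8).

(b) Choose $r$ with $\int_{|x|>r}\gamma\le\eta/2$. Suppose exactly $i$ of the $m$ coordinates of $x$ lie outside $[-r,\ell+r]$, and expand the permanent along those rows. There are at most $m^i$ ways to assign their columns. Each entry in such a row $j$ is at most $\gamma(\operatorname{dist}(x_j,[0,\ell]))$. The remaining permanent is at most $F$ of the remaining coordinates.

Therefore the $m$-th term of $\Xi^+_\ell(\mu)$ is at most
$$e^{-\mu m}\sum_{i=0}^m\frac{(m\eta/2)^i}{i!}A_{m-i}(\ell+2r)\le e^{-(\mu-\eta)m}\sum_{i=0}^m2^{-i}A_{m-i}(\ell+2r).$$
Summing over $m$ gives $\Xi_\ell^+(\mu)\le2\,\Xi_{\ell+2r}(\mu-\eta)$. Now use (a). ∎

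**The bounds on $\kappa$.** Integrating the lower bound in (8) gives $\int_0^\infty P(v^2)dv\ge\zeta(2)/(2\sqrt2)$. Hence $\kappa\ge\frac32\zeta(2)^{2/3}>2.09$.

For the upper bound, note that $\sqrt{\log20+2y}\le\sqrt3+y/\sqrt3$ for $y\ge0$, and that $g(x)\le\log(1/x)+x/2$. We have
$$\int_0^\infty g(7v^2/8)\,dv=\sqrt{2\pi/7}\ \zeta(3/2)<2.48,$$
$$\int_0^1\log(1/v)\,g(7v^2/8)\,dv\le\log\tfrac87+4+\tfrac7{144}<4.19.$$
Thus $\int_0^\infty P(v^2)dv<\frac{\sqrt2}\pi(2.48\sqrt3+4.19/\sqrt3)<3.03$, and $\kappa<6.3$.

## 5. Proof of Theorem 1

We first prove
$$\lim_{t\to0}\sqrt t\,\log Z(t)=A:=2\int_0^\infty P(v^2)\,dv.\tag9$$

Fix $\ell$ and partition $(0,\infty)$ into cells
$$I_j=\{\lambda:j\ell<2\sqrt\lambda\le(j+1)\ell\},\qquad j\ge0.$$
Let $I(v,t)$ be the cell containing $v^2/t$. Each cell corresponds to an interval of values of $v$ of length $\ell\sqrt t/2$.

Fix $v>0$ and let $s^2$ be the left endpoint of $I(v,t)$. As $t\to0$, we have $s\to\infty$, and $t\lambda\to v^2$ uniformly on the cell. Use the coordinates
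$$k=s^2+sx,\qquad\lambda=(s+\theta/2)^2.$$
Then $\lambda$ lies in the cell when $0<\theta\le\ell$, and $k$ lies in it when $0<x\le\ell+\ell^2/(4s)$. By Stirling's formula,
$$s\,\pi_\lambda(k)-\gamma(x-\theta)\to0\quad\text{uniformly for bounded }x,\theta.\tag{10}$$

**Lower bound in (9).** Let $Y_I(t)\ge1$ be the sum over $\varphi$ in (3), restricted to profiles with all parts in $I$. Concatenating families and profiles gives
$$L_{\boldsymbol\lambda\cup\boldsymbol\lambda'}(\varphi\cup\varphi')\ge L_{\boldsymbol\lambda}(\varphi)L_{\boldsymbol\lambda'}(\varphi').$$
Each profile splits uniquely among the cells, so $Z\ge\prod_jY_{I_j}$. Equivalently,
$$\sqrt t\log Z(t)\ge\frac2\ell\int_0^\infty\log Y_{I(v,t)}(t)\,dv.$$

For profiles with $m$ parts, restrict the supremum to $\boldsymbol\lambda\in I^m$. This gives
$$Y_I(t)\ge\sum_{m\ge0}\frac1{m!}\sum_{k\in(I\cap\mathbb N)^m}(1+t)^{-\sum k_i}\sup_{\boldsymbol\lambda\in I^m}\operatorname{per}[\pi_{\lambda_j}(k_i)].$$
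Take $I=I(v,t)$. By (10) and convergence of Riemann sums, the $m$-th term tends to $e^{-mv^2}A_m(\ell)$. Fatou's lemma now gives
$$\liminf_{t\to0}\sqrt t\log Z(t)\ge\frac2\ell\int_0^\infty\log\Xi_\ell(v^2)\,dv.$$
Let $\ell\to\infty$ and apply Fatou's lemma again.

**Upper bound in (9).** Fix $0<a<1<b$. For small $t$, every cell meeting $(a^2/t,b^2/t]$ corresponds to values $v\in[a/2,2b]$. By (4),
$$\sqrt t\log Z_{(a^2/t,\,b^2/t]}(t)\le\frac2\ell\int_{a/2}^{2b}\log Z_{I(v,t)}(t)\,dv.\tag{11}$$

We need a bound on the terms of (5) that is uniform in $v$ and $t$. For $N\sim\mathrm{Poisson}(\lambda)$,
$$\sum_k(\partial_\lambda\pi_\lambda(k))_+=\frac{\mathbb E|N-\lambda|}{2\lambda}\le\frac1{2\sqrt\lambda}.$$
Integrating in $\lambda$ gives
$$\sum_k\sup_{\lambda'\le\lambda\le\lambda''}\pi_\lambda(k)\le1+\sqrt{\lambda''}-\sqrt{\lambda'}.\tag{12}$$

For $v\ge a/2$ and small $t$, we have $t\lambda\ge a^2/8$ throughout $I(v,t)$. Cut this cell into $D=\lceil8\ell/a^2\rceil$ pieces, on each of which $\sqrt\lambda$ varies by at most $a^2/16$. Apply Lemma 2, taking as components the normalized envelopes from (12). The $m$-th term of (5) is then at most
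$$e^{-a^2m/16}\binom{m+D-1}m.\tag{13}$$
This is summable in $m$ and independent of $v$ and $t$.

For fixed $m$ and $v$, the $m$-th term of (5) converges to the $m$-th term of $\Xi_\ell^+(v^2)$. On the region $\max_i|x_i|\le R$ this follows from (10). Outside that region, bound the permanent divided by $m!$ by $\prod_iE(k_i)$, where $E(k)=\sup_{\lambda\in I(v,t)}\pi_\lambda(k)$. By (12), $E$ has mass at most $1+\ell/2$. For $k$ outside the cell, $E(k)$ is the Poisson probability at an endpoint of the cell. So Chebyshev's inequality shows that the mass of $E$ on $|x|>R$ tends to zero as $R\to\infty$, uniformly for small $t$.

With (13), dominated convergence gives $\limsup_{t\to0} Z_{I(v,t)}(t)\le\Xi^+_\ell(v^2)$. The bound (13) also shows that the integrand in (11) is uniformly bounded. Combine (4), (7), the reverse Fatou lemma, and Lemma 4(b) with $\eta<a^2/4$:
$$\limsup_{t\to0}\sqrt t\log Z(t)\le C\sqrt a+\frac Cb+\frac2\ell\int_{a/2}^{2b}\big[(\ell+2r)P(v^2-\eta)+\log2\big]\,dv.$$
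Let $\ell\to\infty$, then $\eta\to0$, and finally $a\to0$ and $b\to\infty$. This proves (9).

**De-Poissonization.** We use the exponential Tauberian theorem of Hardy and Ramanujan [10]; see also [5, §4.12]. It states that if $c_n\ge0$ and $\log\sum_nc_ne^{-\tau n}\sim A\tau^{-1/2}$ as $\tau\downarrow0$, with $0<A<\infty$, then
$$\log\sum_{k\le n}c_k\sim3(A/2)^{2/3}n^{1/3}.$$
By (3) and (9), it applies with $c_0=1$, $c_n=\pi_n(n)S_n$ and $\tau=\log(1+t)$.

The sequence $S_n\ge1$ is nondecreasing, because $p(\psi)$ is the sum of the probabilities of the one-step extensions of $\psi$. Also $1/(e\sqrt n)\le\pi_n(n)\le1$. Therefore
$$\frac{S_n}{e\sqrt n}\le\sum_{k\le n}c_k\le(n+1)S_n.$$
Hence $\log S_n\sim3(A/2)^{2/3}n^{1/3}=\kappa n^{1/3}$. ∎

## 6. Proofs of Theorems 2 and 3

### Proof of Theorem 2

For bounded $n$, choose one near-maximizer in $B$ for each pattern and enlarge $C$. So assume that $n$ is large. Put
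$$t=n^{-2/3},\qquad k_0=n^{1/4}\ge50,\qquad\lambda_x=np_x.$$
Symbols with $p_x=0$ are ignored.

**Step 1: factorizing $\lambda^k$.** Let $\Lambda(\lambda)$ be the integer power of $2$ with $\Lambda(\lambda)<\lambda\le2\Lambda(\lambda)$. Call a pair $(k,\lambda)$:

- *small* if $k\le k_0$;
- *regular* if $k_0<k\le50\Lambda(\lambda)$, which forces $\Lambda(\lambda)\ge1$;
- *exceptional* otherwise, which forces $\lambda<k/25$.

We introduce labels $c$ of the same three types. Each has a size and two nonnegative functions.

| Label | Size | $u_c(\lambda)$ | $v_c(k)$ |
|---|---|---|---|
| small $j$, for $1\le j\le k_0$ | $j$ | $\lambda^j$ | $\mathbf 1\{k=j\}$ |
| regular $(\Lambda,i)$, for $\Lambda=1,2,4,\dots$ and $i\le D_\Lambda$ | $\Lambda$ | $e^\lambda w_i(\lambda)\mathbf 1\{\Lambda(\lambda)=\Lambda\}$ | $k!\,q_i(k)\mathbf 1\{k>k_0\}$ |
| exceptional $j$, for $j>k_0$ | $j$ | $\lambda^j\mathbf 1\{50\Lambda(\lambda)<j\}$ | $\mathbf 1\{k=j\}$ |

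Here $D_\Lambda$, $w_i$ and $q_i$ come from Lemma 1 with $\varepsilon=\min(1,t\Lambda/4)$.

Set $H(k,\lambda)=\sum_cu_c(\lambda)v_c(k)$. Only labels of the same type as $(k,\lambda)$ contribute to this sum, and
$$e^{-t\lambda}\lambda^k\le H(k,\lambda)\le\lambda^k.\tag{14}$$

For an injection $j$ in (1), let $s(j)$ be the sum of those $k_i$ for which $(k_i,\lambda_{j(i)})$ is exceptional. Call $j$ *good* if $s(j)\le2n^{2/3}$. Define
$$\tilde p(\psi)=n^{-n}\sum_{j\text{ good}}\prod_iH(k_i,\lambda_{j(i)}).$$
Let $p_{\rm bad}(\psi)$ be the part of (1) coming from the other injections. Since $\sum_i\lambda_{j(i)}\le n$, (14) gives
$$\tilde p(\psi)\le p(\psi)\le e^{n^{1/3}}\tilde p(\psi)+p_{\rm bad}(\psi).\tag{15}$$

**Step 2: bad injections are negligible.** Fix the set $S$ of exceptional blocks and the restriction $j|_S$. Let $s=\sum_{i\in S}k_i$. Let $R$ be the sum of $\prod_{i\notin S}\lambda_{j(i)}^{k_i}$ over all injective extensions of $j|_S$.

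Define a distribution $p'$ on $\mathcal X$ by adding $k_i$ to $\lambda_{j(i)}$ for each $i\in S$, and dividing all weights by $n+s$. Then
$$p^*(\psi)\ge p'(\psi)\ge(n+s)^{-n}R\prod_{i\in S}k_i^{k_i}\ge n^{-n}R\prod_{i\in S}(k_i/e)^{k_i}.$$
So these extensions contribute at most $p^*(\psi)\prod_{i\in S}(e\lambda_{j(i)}/k_i)^{k_i}$ to (1). To sum over $j|_S$, use $\sum_x\lambda_x=n$ and $25>e^3$:
$$\sum_{x:\lambda_x<k/25}(e\lambda_x/k)^k\le25n(e/25)^k\le25ne^{-2k}.$$
Finally sum over the sets $S$ with $s>2n^{2/3}$, all of whose blocks have size greater than $k_0$. For large $n$,
$$p_{\rm bad}(\psi)\le e^{-2n^{2/3}}(1+25ne^{-k_0})^n\,p^*(\psi)\le\tfrac12e^{-n^{2/3}}p^*(\psi).\tag{16}$$

**Step 3: $\tilde p$ has small nonnegative rank.** Expand each factor $H$ in $\tilde p$ as a sum over labels. In any nonzero term:

- the sizes of the small labels total at most $\sum_i k_i=n$;
- the sizes of the regular labels total at most $\sum_x\lambda_x=n$;
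- the sizes of the exceptional labels total exactly $s(j)$.

Thus goodness is a condition on the labels alone. Let $\mathcal Z$ be the set of multisets of labels whose three totals are at most $n$, $n$ and $2n^{2/3}$, respectively.

For $z=\{c_1,\dots,c_m\}\in\mathcal Z$, put
$$U_z(p)=n^{-n}\sum_{j\text{ injective}}\prod_iu_{c_i}(\lambda_{j(i)}).$$
This does not depend on the ordering of $z$. Let $V_z(\psi)$ be the sum of $\prod_iv_{c_i}(k_i)$ over the distinct orderings of $z$ if $\psi$ has $m$ blocks, and $0$ otherwise. Then
$$\tilde p(\psi)=\sum_{z\in\mathcal Z}U_z(p)V_z(\psi).$$

We now count $\mathcal Z$. There are at most $(n+1)^{k_0}$ choices for the small labels. The exceptional labels form a partition of an integer at most $2n^{2/3}$. An integer $N$ has $e^{O(\sqrt N)}$ partitions, so there are at most $e^{Cn^{1/3}}$ choices for these. The number of choices for the regular labels is at most
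$$e^{tn}\prod_\Lambda(1-e^{-t\Lambda})^{-D_\Lambda}.$$
By (6), its logarithm is at most $tn+C\sum_\Lambda\sqrt\Lambda\,h(t\Lambda)\le tn+Ct^{-1/2}$. Hence $|\mathcal Z|\le e^{Cn^{1/3}}$.

**Step 4: choosing the mixture.** Discard those $z$ with $V_z\equiv0$. Each remaining $U_z$ is bounded, since $U_z(p)V_z(\psi)\le p(\psi)\le1$. Choose $p_z\in B$ with $U_z(p_z)\ge\frac12\sup_BU_z$. For every $p\in B$,
$$\tilde p(\psi)\le2\sum_zU_z(p_z)V_z(\psi)\le2\sum_zp_z(\psi).$$
Let $\Pi$ be the uniform mixture of the $p_z$, and apply (15) and (16). ∎

### Proof of Theorem 3

Fix $p$, and let
$$G=\{\psi:d(T(\psi),f(p))\le\varepsilon\},\qquad B=\{q:d(f(q),f(p))>2\varepsilon\}.$$
We may assume that $B$ is nonempty. We have $p(G^c)\le\delta$. By the triangle inequality, $q(G)\le\delta$ for every $q\in B$.

Take $\Pi$ from Theorem 2. If $\hat p_\psi\in B$, then
$$\beta p^*(\psi)\le e^{Cn^{1/3}}\int q(\psi)\,\Pi(dq)+\tfrac\beta2\,p^*(\psi).$$
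For such $\psi$, it follows that $p(\psi)\le p^*(\psi)\le2\beta^{-1}e^{Cn^{1/3}}\int q(\psi)\,\Pi(dq)$. Summing over those that lie in $G$ gives
$$\mathbb P_p\{\hat p_\psi\in B\}\le\delta+2\beta^{-1}e^{Cn^{1/3}}\delta.$$
Enlarging $C$ completes the proof. ∎

## 7. Proof of Theorem 4

Let $J=n^{\sigma/(1+2\sigma)}$, so that $(n/J^2)^\sigma=J$ and $J^3=o(n)$. Let $S_n'$ be the Shtarkov sum of the class, and take $n$ large.

**Upper bound.** Split $\boldsymbol\lambda=np$ among $(0,\Lambda_0]$, where $\Lambda_0=\log^2n$, and the intervals $(\Lambda,2\Lambda]$ with $\Lambda=2^r\Lambda_0$, $r\ge0$. For each such $\Lambda$ put
$$y=\Lambda/J^2,\qquad x=\min(y,y^{\sigma/2}).$$
At most $K(n/\Lambda)^\sigma=KJy^{-\sigma}$ entries of $\boldsymbol\lambda$ exceed $\Lambda$. So the entries in $(\Lambda,2\Lambda]$ sum to at most $2\Lambda KJy^{-\sigma}$.

Repeat the convolution argument for (4), using the tilt $x/\Lambda$ on $(\Lambda,2\Lambda]$ and the tilt $1/n$ on $(0,\Lambda_0]$. Since $L_{np}(\varphi)=\pi_n(n)p(\varphi)$,
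$$\log(\pi_n(n)S'_n)\le1+\log Z_{(0,\Lambda_0]}(1/n)+\sum_\Lambda\Big[2KJxy^{-\sigma}+\log Z_{(\Lambda,2\Lambda]}(x/\Lambda)\Big].$$
We have $x\ge1/n\ge4e^{-\Lambda}$, so Lemma 3 bounds the right side by
$$C\log^4n+J\sum_\Lambda\big[2Kxy^{-\sigma}+C\sqrt y\,h(x)\big].$$
The bracket is $O(y^{1-\sigma}+y^{1/4})$ for $y\le1$, and $O(y^{-\sigma/2})$ for $y>1$. Since $y$ runs through a geometric progression of ratio $2$, the sum is bounded. Thus $\log S_n'=O(J)$.

**Lower bound.** Let $m=\lfloor J/16\rfloor$. Choose a set of $m$ distinct integers $k_1,\dots,k_m$ in $(J^2,2J^2]$, and add one further part $n-\sum k_i\ge n/2$. This gives at least $(J^2/(2m))^m\ge(8J)^m$ distinct profiles.

For each such profile, let $p$ be its empirical distribution. If $u<n/(2J^2)$, then $\alpha_p(u)\le1$. Otherwise $\alpha_p(u)\le m+1\le J\le Ku^\sigma$. So $p$ belongs to the class.

The numbers $\pi_k(k)$ decrease in $k$ and are at least $1/(e\sqrt k)$. Keeping a single multinomial term therefore gives
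$$p(\varphi)\ge\frac{\prod_{k\in\varphi}\pi_k(k)}{\pi_n(n)}\ge(e\sqrt2\,J)^{-m}.$$
Hence $S'_n\ge(8/(e\sqrt2))^m\ge2^m$, and $\log S'_n=\Omega(J)$. ∎
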